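\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\textsc{Marginal Effects with Endogeneity and Measurement Error: Point Identification Beyond the Linear Index}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A covariate is often both endogenous and mismeasured. In IV-Probit and IV-Tobit the two problems cannot be told apart, and partial effects can only be bounded. We show that the linear index is the cause. In a nonparametric triangular model with a scalar outcome unobservable and possible censoring, one continuous instrument point identifies the measurement error distribution when the marginal effect varies aperiodically with the covariate. No repeated measurements are needed. We prove this under each of three sets of side conditions, two of which make no completeness assumption, and we give a version with a nonseparable first stage. Partial effects then follow under the usual support conditions. Conversely, a linear index model with measurement error is never point identified in this class.
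\end{abstract}

\section{Introduction}

Income, expenditure, and prices are usually correlated with unobserved characteristics, and they are usually recorded with error. In a linear regression one instrumental variable (IV) deals with both problems. In a nonlinear model they have to be separated, because a counterfactual should integrate over the heterogeneity but not over the recording error.

Evdokimov, Kalnina, and Zeleneev (2023), henceforth EKZ, make this point for IV-Probit and IV-Tobit. They show that the coefficients are identified while the variance of the measurement error is not, and they derive sharp bounds on the partial effects. Since identification fails in these tightly specified models, one might expect it to fail in any flexible model as well.

This paper asks when an instrument alone separates the two problems. We let the latent outcome be an unknown function of the true covariate and a scalar unobservable, increasing in the latter. The joint distribution of the structural unobservables is unknown, and so is the distribution of the classical measurement error.

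The answer depends on whether the marginal effect, at a given level of the outcome, changes with the covariate. In a linear index model it does not, and the data can always be explained without any measurement error. If it changes, and not in an exactly periodic way, then the whole error distribution is point identified in each of three settings:
\begin{enumerate}
\item The first stage unobservable has a regular lower endpoint, the error has a light left tail, and the instrument has enough range (Theorem~\ref{th:end}).
\item The instrument is complete and the relevant characteristic functions decay at regular rates (Theorem~\ref{th:comp}).
\item The unobservables are Gaussian, as in EKZ, and the instrument varies over an arbitrarily short interval (Theorem~\ref{th:gauss}).
\end{enumerate}
In the first and third settings the side conditions restrict only the true structure, and identification holds against all nonparametric alternatives. For example, a nonzero quadratic term in the index of the Gaussian IV-Tobit model is enough. For bounded errors, Theorem~\ref{th:first} allows both stages to be nonseparable.

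Without measurement error, triangular models are studied by Chesher (2003), Imbens and Newey (2009), Torgovitsky (2015), and D'Haultf\oe uille and F\'evrier (2015). Instruments for mismeasured covariates are used by Schennach (2007) in a regression with an additive disturbance, and by Schennach (2008) and Hu and Schennach (2008) in nonseparable models with an exogenous true covariate. Papers that allow both problems use information about the error distribution (Hahn and Ridder, 2017; Adusumilli and Otsu, 2018) or repeated measurements (Song, Schennach, and White, 2015). Without such information, Hu, Shiu, and Woutersen (2016) identify ratios of partial effects in index models, and Ura (2021) obtains bounds for a misclassified binary treatment. Wu (2024) and Su (2026) consider errors in the instrument and in the outcome, respectively. We know of no earlier point identification result for a nonparametric nonseparable outcome equation with an endogenous continuous covariate that is measured once, with an error of unknown distribution.

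Several ingredients are borrowed. We recover marginal effects from ratios of derivatives as in Chesher (2003), and read these ratios as conditional expectations as in Hoderlein and Mammen (2007). Evdokimov and Zeleneev (2024) use the dependence of a naive regression on the instrument to learn about small errors in an exogenous covariate. Comparing a measurement operator with a multiplication operator is the idea of Hu and Schennach (2008), although we do not use their theorem. Linearity is the classic exception to identification in errors-in-variables regression (Reiers\o l, 1950; Schennach and Hu, 2013). The condition on complex zeros in Theorem~\ref{th:first} is close to that of Gassiat, Le Corff, and Leh\'ericy (2022).

Sections~\ref{sec:model} and~\ref{sec:analysis} treat continuous and censored outcomes, and Section~\ref{sec:probit} treats binary outcomes. Section~\ref{sec:ape} turns to partial effects. Section~\ref{sec:first} relaxes the first stage. All proofs are in the Appendix.

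\section{The Model}\label{sec:model}

Consider the system
\begin{equation}
Y^*=g(X^*,U),\qquad X^*=\pi(Z)+V,\qquad X=X^*+\eps. \label{eq:model}
\end{equation}
The researcher observes $(Y,X,Z)$, where $Y$ is $Y^*$ censored at the endpoints of a known open interval $\cY$. The Tobit case is $\cY=(0,\infty)$, and $\cY=\R$ means no censoring. Dependence between $U$ and $V$ is structural endogeneity, and $\eps$ is the measurement error. Other covariates can be conditioned on.

The function $g$ is strictly increasing in $U$, which is normalized to be uniform on $(0,1)$. Define
\[
r(x,y)=\Pb\big(g(x,U)\le y\big),\qquad b(x,y)=-\frac{r_x(x,y)}{r_y(x,y)},\qquad (x,y)\in\R\times\cY,
\]
where $r_x$ and $r_y$ are partial derivatives. Then $\{Y\le y\}=\{U\le r(X^*,y)\}$ for $y\in\cY$, so $g$ matters only through $r$. The function $b$ is the \emph{marginal effect}: it equals $\partial g(x,u)/\partial x$ for the individual with $g(x,u)=y$.

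Let $Q=\pi(Z)$ and let $c(u,v)$ be the density of $(U,V)$. Given $Q=q$, the density of $(X^*,Y)$ on $\R\times\cY$ is
\[
p_{yq}(x)=r_y(x,y)\,c\big(r(x,y),x-q\big).
\]
A \emph{structure} is a list $(r,\pi,c,F_\eps)$ that satisfies the following.

\begin{assumption}\label{as:main}
(i) $Z$, $(U,V)$, and $\eps$ are mutually independent, $(U,V)$ has a density, and $\E V=\E\eps=0$.
(ii) The support of $Q$ contains an open interval $\cQ$.
(iii) $r:\R\times\cY\to(0,1)$ is continuously differentiable, $r_y>0$, and $b(\cdot,y)\in C^\infty$ for every $y$.
(iv) $\int b(x,y)^2p_{yq}(x)\,dx$ is locally integrable on $\cY\times\cQ$.
\end{assumption}

A \emph{rival} is any structure that generates the same distribution of $(Y,X,Z)$ as the true one. We mark its components with tildes. An object is \emph{point identified} if all rivals share it.

We call $d>0$ a \emph{period of $b$ on an open interval $I$} if $b(x+d,y)=b(x,y)$ whenever $x,x+d\in I$ and $y\in\cY$. We call $b$ \emph{aperiodic} if it has no period on $\R$. It is enough that, for a single $y$, the function $b(\cdot,y)$ is nonconstant and has a finite or infinite limit at $+\infty$.

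\section{Analysis of the Model}\label{sec:analysis}

Since $Q=\E[X|Z]$, the residual $X-Q=V+\eps$ is observed. Differentiating the joint distribution of the outcome and this residual, first in $y$ and then in $q$, gives two restrictions. Below, $*$ denotes convolution in $x$.

\begin{proposition}\label{pr:ident}
For every rival and almost every $(y,q)\in\cY\times\cQ$,
\begin{equation}
F_\eps*p_{yq}=F_{\tilde\eps}*\tilde p_{yq},\qquad
F_\eps*\big(b(\cdot,y)p_{yq}\big)=F_{\tilde\eps}*\big(\tilde b(\cdot,y)\tilde p_{yq}\big). \label{eq:two}
\end{equation}
\end{proposition}

Taking the ratio shows that the data identify
\begin{equation}
\E\big[\,b(X^*,y)\mid X=x,\ Y=y,\ Q=q\,\big]. \label{eq:naive}
\end{equation}
Without measurement error, \eqref{eq:naive} equals $b(x,y)$ and is free of $q$, however strong the endogeneity. With measurement error, the instrument carries information about $X^*$ even given $X$. This can show up in \eqref{eq:naive} only if $b$ depends on $x$.

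\paragraph{Linear Index Models}
If $b$ is free of $x$ and never zero, integrating $r_x+br_y=0$ gives
\begin{equation}
r(x,y)=F\big(\Lambda(y)-\theta x\big),\qquad \theta\ne0,\quad \Lambda'>0,\quad F'>0. \label{eq:index}
\end{equation}
IV-Tobit is the case of linear $\Lambda$ and normal $F$. The observational equivalence found by EKZ holds throughout this class.

\begin{proposition}\label{pr:lin}
Suppose \eqref{eq:index} holds, $F'$ is bounded and continuous, and $\eps$ is not identically zero. Then, whatever $c$ and $F_\eps$ are, there is a rival with $\tilde\eps=0$ and $\tilde r_x\ne r_x$.
\end{proposition}

The same construction works for $r=F(y-\theta x-\sin x)$ when $\eps$ takes values in $2\pi\mathbb Z$. This is why the next two theorems exclude periodic marginal effects and not only constant ones.

\paragraph{Point Identification without Completeness}
The first result assumes that $V$ has a lower endpoint at which its density jumps ($m=1$) or vanishes to finite order ($m>1$).

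\begin{assumption}\label{as:end}
There are $-\infty<v_0<v_1\le\infty$ and an integer $m\ge1$ with the following properties. The density $c$ is bounded and vanishes for $v\notin[v_0,v_1)$. The weak derivative $\partial_v^{m-1}c(u,\cdot)$ on $\R$ is a function that is bounded and Lipschitz on $[v_0,v_1)$, uniformly in $u$. Its value $c_0(u)$ at $v_0$ satisfies $\inf_u c_0(u)>0$.
\end{assumption}

Truncated normal, uniform, exponential, and integer-shape gamma distributions have such endpoints. The dependence between $U$ and $V$ need not have any particular sign or shape.

\begin{theorem}\label{th:end}
Suppose the true structure satisfies Assumption~\ref{as:end} and one of the following.
\begin{enumerate}
\item[(a)] $b$ is aperiodic, $\cQ=\R$, $\E e^{-\lambda\eps}<\infty$ for all $\lambda>0$, and $\int_0^\infty e^{-x}|r_x(x,y)|\,dx<\infty$ for all $y$.
\item[(b)] The support of $X-Q$ has finite diameter $\ell$, and $b$ has no period $d\le\ell$ on $\cQ+v_0$.
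\end{enumerate}
Then $F_\eps$ is point identified.
\end{theorem}

Rivals need only satisfy Assumption~\ref{as:main}, and the characteristic function of $\eps$ may have zeros. Part (a) allows normal, finite normal mixture, and bounded errors. Its last condition holds if $r_x$ is bounded or $g$ is monotone in $x$.

Part (b) allows a bounded instrument, provided $\cQ$ is longer than $\ell$. It covers the linear quantile model $g(x,u)=\alpha(u)+\beta(u)x$, modified smoothly outside the range of $X^*$, when $\beta$ is positive and strictly increasing. In that model $b(x,y)=\beta(r(x,y))$ is strictly decreasing in $x$.

\paragraph{Point Identification with Completeness}
The endpoint and tail conditions can be replaced by a richness condition on the instrument. Call a structure \emph{complete} if, for almost every $y$, the only continuous $\psi$ with $\psi/(1+|b(\cdot,y)|)$ bounded and
\[
\int\psi(x)\,p_{yq}(x)\,dx=0\quad\text{for almost all }q\in\cQ
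\]
is $\psi=0$.\footnote{For example, let $\cQ=\R$, $\inf b>0$, and $V=\mu(U)+N$, where $\mu$ is nondecreasing and $N$ is independent of $U$, with a density $f_N$ and a nonvanishing characteristic function. Then $p_{yq}=r_yf_N(a-q)$, where $a(x)=x-\mu(r(x,y))$ is strictly increasing. The function $\psi r_y$ is integrable, being dominated by a multiple of $|r_x|$. A Fourier transform in $q$ shows that the image of $\psi r_y\,dx$ under $a$ is zero, so $\psi=0$.}
Write $\varphi$ for characteristic functions. Call an error \emph{regular} if, for some unknown $C,\beta>0$ and $j,\gamma\ge0$, and all $t$,
\[
C^{-1}(1+|t|)^{-j}\le|\varphi_\eps(t)|\,e^{\gamma|t|^\beta}\le C(1+|t|)^{j}.
\]
This combines the ordinary smooth and supersmooth classes of Fan (1991), and includes $\eps=0$.

\begin{theorem}\label{th:comp}
Suppose the true structure is complete and $b$ is aperiodic.
\begin{enumerate}
\item[(a)] If $1/|\varphi_V|$ is bounded by a polynomial and $\varphi_\eps\ne0$ on a dense set, then $F_\eps$ is point identified.
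\item[(b)] If $\eps$ is regular, then every complete rival with a regular error has $F_{\tilde\eps}=F_\eps$.
\end{enumerate}
\end{theorem}

\paragraph{Gaussian Unobservables}
A normal $V$ has no endpoint, and completeness can fail in Gaussian models. A separate argument covers this case. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{th:gauss}
Suppose that in the true structure $\eps\sim N(0,\sigma^2)$, $\sigma\ge0$, and $(\Phi^{-1}(U),V)$ is bivariate normal with covariance $\gamma\neq0$. Suppose that, for each $y$, the function $x-\gamma\Phi^{-1}(r(x,y))$ is strictly monotone on some half-line $[M_y,\infty)$. If $b(\cdot,y)$ is nonconstant for some $y$, then $F_\eps$ is point identified.
\end{theorem}

The monotonicity condition is a restriction only on the behavior as $x\to\infty$. To illustrate, take the endogenous Gaussian Tobit model of EKZ with a polynomial index,
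\[
Y=\max\{\theta_0+\theta_1X^*+\dots+\theta_JX^{*J}+\sigma_U\Phi^{-1}(U),\,0\},\qquad\theta_J\ne0.
\]
For $J=1$, Proposition~\ref{pr:lin} applies. For every $J\ge2$, Theorem~\ref{th:gauss} applies, even if the researcher knows neither that the index is a polynomial nor that the unobservables are normal.

\begin{remark}[On the scalar unobservable]
Some restriction on heterogeneity is necessary. If $U$ could be any vector, then $Y^*=g(X-\eps,U)$ would itself be a model with a correctly measured covariate $X$ and heterogeneity $(U,\eps)$.
\end{remark}

\section{Probit}\label{sec:probit}

A binary outcome has no threshold $y$ to vary, but a continuous exogenous covariate $W$ can take its place. Let
\[
Y=1\{U\le r(X^*,W)\},\qquad X^*=\pi(Z,W)+V,
\]
where $(Z,W)$ plays the role of $Z$ in Assumption~\ref{as:main}. Suppose the support of $(W,Q)$ contains $\cY\times\cQ$, where $\cY$ is now an interval of values of $W$. Then $-b(x,w)$ is the ratio of the partial effects of $X^*$ and $W$.

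The proofs of Theorems~\ref{th:end}--\ref{th:gauss} use the data only through the distribution of $X-Q$ and the function $G$ in \eqref{eq:G} below. That function now equals $\E[Ye^{it(X-Q)}\mid W=y,Q=q]$. Hence the three theorems hold as stated. For example, with Gaussian unobservables, $r=\Phi(\theta_1x+\theta_2x^2+\theta_3w)$ and $\theta_3>0$, Theorem~\ref{th:gauss} applies whenever $\theta_2\ne0$.

\section{Partial Effects and Other Counterfactuals}\label{sec:ape}

Once $F_\eps$ is identified, the researcher can learn everything that error-free data would reveal.

\begin{proposition}\label{pr:pe}
Under the hypotheses of any of Theorems~\ref{th:end}--\ref{th:gauss}, the rivals considered there share the following objects with the true structure.
\begin{enumerate}
\item[(i)] The distribution of $(Y,X^*,Z)$.
\item[(ii)] The function $r$ on $\R\times\cY$, if $\cQ=\R$.
\item[(iii)] The function $b$ on $(\cQ+\mathcal V)\times\cY$, if $c>0$ on $(0,1)\times\mathcal V$ for an open interval $\mathcal V$ with $\Pb(V\in\mathcal V)=1$. If the outcome is also continuous and uncensored, they share $r$ on that set.
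\end{enumerate}
\end{proposition}

In the Tobit case, the partial effects considered by EKZ are
\[
PE^{\mathrm{Tob}}(x)=\frac{\partial}{\partial x}\int_0^\infty\big(1-r(x,y)\big)\,dy,\qquad
PE^{\Pr}(x)=-\frac{\partial}{\partial x}\,r(x,0+).
\]
By (ii) these are point identified whenever they exist, and so are the quantile effects on $Y$. By (i), so are their averages over the distribution of the true covariate.

\section{Relaxing the First Stage Assumptions}\label{sec:first}

We now replace the first stage in \eqref{eq:model} by
\[
X^*=h(Z,V),\qquad V\sim\mathrm{Uniform}(0,1).
\]
Here $h$ is unknown, continuous on $\mathcal Z\times(0,1)$, and strictly increasing in $V$, and $\mathcal Z$ is the support of $Z$. From Assumption~\ref{as:main} we keep part (iii), and part (i) except for $\E V=0$.

\begin{theorem}\label{th:first}
Suppose the true structure satisfies the following.
\begin{enumerate}
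\item[(i)] $c$ is positive and Lipschitz on $[0,1]^2$, each $h(z,\cdot)$ is $C^2$ on $[0,1]$ with positive derivative, and the support of $\eps$ has finite diameter $\ell$.
\item[(ii)] $b$ has no period $d\le\ell$ on some open interval $I\subset h(\mathcal Z,0)\cap h(\mathcal Z,1)$.
\item[(iii)] There is no $\zeta\in\mathbb C$ with $\E[e^{i\zeta X^*}\mid Y,Z]=0$ almost surely.
\end{enumerate}
Then $F_\eps$, the distribution of $(Y,X^*,Z)$, and $b$ on $I\times\cY$ are point identified.
\end{theorem}

Condition (iii) is completeness for exponential functions only. It is automatic if $h(z,v)=\pi(z)+\sigma(z)\eta(v)$ and $\sigma(\mathcal Z)$ contains an interval, because the characteristic function of $\eta(V)$ has isolated complex zeros. Given the theorem, identification results for error-free triangular models apply unchanged.

\section{Conclusion}

The inability of an instrument to separate measurement error from endogeneity in Probit and Tobit comes from their linear index. Under the conditions given here, aperiodic variation of the marginal effect restores point identification. We do not claim that these side conditions are necessary, and we do not treat discrete instruments, nonclassical errors, or estimation. Identification is likely to be weak when the index is nearly linear, so bounds such as those of EKZ remain useful there.

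\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Adusumilli, K., and T. Otsu (2018): ``Nonparametric Instrumental Regression with Errors in Variables,'' \emph{Econometric Theory}, 34.

Chesher, A. (2003): ``Identification in Nonseparable Models,'' \emph{Econometrica}, 71.

D'Haultf\oe uille, X., and P. F\'evrier (2015): ``Identification of Nonseparable Triangular Models with Discrete Instruments,'' \emph{Econometrica}, 83.

Evdokimov, K. S., I. Kalnina, and A. Zeleneev (2023): ``Marginal Effects for Probit and Tobit with Endogeneity,'' arXiv:2306.14862, version of December 2024.

Evdokimov, K. S., and A. Zeleneev (2024): ``Nonparametric Identification and Estimation with Non-Classical Errors-in-Variables,'' arXiv:2403.11309.

Fan, J. (1991): ``On the Optimal Rates of Convergence for Nonparametric Deconvolution Problems,'' \emph{Annals of Statistics}, 19.

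Gassiat, \'E., S. Le Corff, and L. Leh\'ericy (2022): ``Deconvolution with Unknown Noise Distribution Is Possible for Multivariate Signals,'' \emph{Annals of Statistics}, 50.

Hahn, J., and G. Ridder (2017): ``Instrumental Variable Estimation of Nonlinear Models with Nonclassical Measurement Error Using Control Variables,'' \emph{Journal of Econometrics}, 200.

Hoderlein, S., and E. Mammen (2007): ``Identification of Marginal Effects in Nonseparable Models without Monotonicity,'' \emph{Econometrica}, 75.

Hu, Y., and S. M. Schennach (2008): ``Instrumental Variable Treatment of Nonclassical Measurement Error Models,'' \emph{Econometrica}, 76.

Hu, Y., J.-L. Shiu, and T. Woutersen (2016): ``Identification in Nonseparable Models with Measurement Errors and Endogeneity,'' \emph{Economics Letters}, 144.

Imbens, G. W., and W. K. Newey (2009): ``Identification and Estimation of Triangular Simultaneous Equations Models without Additivity,'' \emph{Econometrica}, 77.

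Reiers\o l, O. (1950): ``Identifiability of a Linear Relation between Variables Which Are Subject to Error,'' \emph{Econometrica}, 18.

Schennach, S. M. (2007): ``Instrumental Variable Estimation of Nonlinear Errors-in-Variables Models,'' \emph{Econometrica}, 75.

Schennach, S. M. (2008): ``Quantile Regression with Mismeasured Covariates,'' \emph{Econometric Theory}, 24.

Schennach, S. M., and Y. Hu (2013): ``Nonparametric Identification and Semiparametric Estimation of Classical Measurement Error Models without Side Information,'' \emph{Journal of the American Statistical Association}, 108.

Song, S., S. M. Schennach, and H. White (2015): ``Estimating Nonseparable Models with Mismeasured Endogenous Variables,'' \emph{Quantitative Economics}, 6.

Su, X. (2026): ``Endogenous Quantile Regression with Measurement Error in Dependent Variable,'' arXiv:2605.20601.

Torgovitsky, A. (2015): ``Identification of Nonseparable Models Using Instruments with Small Support,'' \emph{Econometrica}, 83.

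Ura, T. (2021): ``Instrumental Variable Quantile Regression with Misclassification,'' \emph{Econometric Theory}, 37.

Wu, S. (2024): ``Identification and Estimation of Nonseparable Triangular Equations with Mismeasured Instruments,'' arXiv:2404.13735.
\par}

\appendix
\numberwithin{equation}{section}
\section{Appendix}

We write $\hat f(\zeta)=\int e^{i\zeta x}f(x)\,dx$, and likewise for measures. We use four classical facts.
\begin{enumerate}
\item[F1.] A Schwartz distribution supported at a point $s$ is a finite linear combination of the point mass $\delta_s$ and its derivatives.
\item[F2.] (Cram\'er) If a sum of two independent random variables is normal, each is normal or constant.
\item[F3.] (Hadamard) An entire quotient of entire functions of order at most $\rho$ has order at most $\rho$. If $a$ is entire and $e^a$ has order at most $\rho$, then $a$ is a polynomial of degree at most $\rho$.
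\item[F4.] (Phragm\'en--Lindel\"of) An entire function of finite order that is bounded on both edges of a strip is bounded in the strip. The same holds for a function of finite order that is holomorphic near the closed strip. A function that is bounded and continuous on $\operatorname{Re}t\ge0$, holomorphic inside, and $O(e^{-Lt})$ on the positive axis for every $L$, is zero.
\end{enumerate}

\subsection{Proof of Proposition~\ref{pr:ident}}

Let $C(u,v)=\int_0^uc(u',v)\,du'$. All rivals share $Q$, and hence the function
\begin{equation}
G(y,q,t)=\E\big[1\{Y\le y\}e^{it(X-Q)}\mid Q=q\big]=\varphi_\eps(t)\int C\big(r(q+v,y),v\big)e^{itv}\,dv. \label{eq:G}
\end{equation}
The right side is continuous, so it is determined everywhere on $\cY\times\cQ$.

For almost every $v$, $C(\cdot,v)$ is absolutely continuous. The map $(q,y)\mapsto(q,r(q+v,y))$ is a $C^1$ diffeomorphism onto its image. Therefore $C(r(q+v,y),v)$ has weak derivatives $p_{yq}(q+v)$ in $y$ and $-b(q+v,y)p_{yq}(q+v)$ in $q$. By Assumption~\ref{as:main}(iv) and $\iint p_{yq}\,dx\,dy\le1$, these are integrable over $v\in\R$ and $(y,q)$ in any compact set. Fubini's theorem gives the weak derivatives
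\[
\partial_yG=e^{-itq}\varphi_\eps(t)\,\widehat{p_{yq}}(t),\qquad
\partial_qG=-e^{-itq}\varphi_\eps(t)\,\widehat{b\,p_{yq}}(t).
\]
Outside one null set of $(y,q)$, these agree across the two structures for all rational $t$, and so for all $t$ by continuity. This is \eqref{eq:two}.\hfill$\square$

\subsection{Proof of Proposition~\ref{pr:lin}}

Let $\tilde F(s)=\E F(s+\theta\eps)$. It has the same range as $F$ and a continuous positive derivative. Set $\tilde r(x,y)=\tilde F(\Lambda(y)-\theta x)$, $\tilde V=V+\eps$, and $\tilde\eps=0$. Set $\tilde U=\tilde F(F^{-1}(U)-\theta\eps)$ if $U\in F(\R)$, and $\tilde U=U$ otherwise. Then
\[
\{\tilde U\le\tilde F(s)\}=\{U\le F(s+\theta\eps)\}\quad\text{for all }s.
\]
Hence $\tilde U$ is uniform and $\{\tilde U\le\tilde r(X,y)\}=\{U\le r(X^*,y)\}$. The pair $(\tilde U,\tilde V)$ has a density given $\eps$, and therefore unconditionally. Since $\tilde b=\theta/\Lambda'(y)$, Assumption~\ref{as:main} holds, and we have a rival.

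If $\tilde r_x=r_x$, then $\tilde F'=F'$. Fourier transforms then give $\varphi_\eps=1$ near zero, so $\eps=0$.\hfill$\square$

\subsection{Two Lemmas}

Let $k$ be a continuous function on $\R$ of at most polynomial growth. Define the distribution $\kappa$ with Fourier transform $k$ by $\langle\kappa,\chi\rangle=(2\pi)^{-1}\int k(t)\hat\chi(-t)\,dt$. Thus $\kappa=\delta_s$ corresponds to $k(t)=e^{its}$. For $y\in\cY$ and $\chi\in C_c^\infty(\R)$, define
\[
\psi_{\chi y}(x)=\big\langle\kappa,\ \big(\tilde b(x+\cdot,y)-b(x,y)\big)\,\chi(x+\cdot)\big\rangle.
\]

\begin{lemma}\label{le:orth}
Fix $y$ and omit it from $b$ and $\tilde b$. Then $\psi_{\chi y}$ is continuous and $\psi_{\chi y}/(1+|b|)$ is bounded. Suppose $f$, $bf$, $f_1$, and $\tilde bf_1$ are integrable, with $\hat f_1=k\hat f$ and $\widehat{\tilde bf_1}=k\,\widehat{bf}$. Then $\int\psi_{\chi y}f=0$.
\end{lemma}

\noindent\emph{Proof.} Put $T\chi(x)=\langle\kappa,\chi(x+\cdot)\rangle=(2\pi)^{-1}\int k(t)e^{itx}\hat\chi(-t)\,dt$, which is bounded and continuous. We have $\tilde b\chi\in C_c^\infty$ and $\psi_{\chi y}=T(\tilde b\chi)-b\,T\chi$, which gives the first claim. By Fourier inversion and Fubini's theorem, both $\int T(\tilde b\chi)f$ and $\int(T\chi)\,bf$ equal $\int\chi\tilde bf_1$.\hfill$\square$

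\begin{lemma}\label{le:rigid}
Let $I$ be an open interval and $s_0\in\supp\kappa$. Suppose that, for almost every $y$, $\psi_{\chi y}=0$ on $I$ for all $\chi\in C_c^\infty(I+s_0)$.
\begin{enumerate}
\item[(i)] Every $d>0$ with $s_0+d\in\supp\kappa$ is a period of $b$ on $I$. Also, $\tilde b(x+s_0,y)=b(x,y)$ on $I\times\cY$.
\item[(ii)] If $s_0$ is isolated in $\supp\kappa$ and some $b(\cdot,y)$ is nonconstant on $I$, then $\kappa$ is a multiple of $\delta_{s_0}$ near $s_0$.
\item[(iii)] If $I=\R$ and $b$ is aperiodic, then $\kappa$ is a multiple of $\delta_{s_0}$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} For almost every $y$ and every $x\in I$, the distribution
\begin{equation}
\big(\tilde b(x+\cdot,y)-b(x,y)\big)\,\kappa \label{eq:prod}
\end{equation}
vanishes on $I+s_0-x$. So its smooth factor is zero at every point of $\supp\kappa$ in that interval. The point $s_0$ gives $\tilde b(x+s_0,y)=b(x,y)$. If $x+d\in I$, the point $s_0+d$ gives $b(x,y)=\tilde b(x+d+s_0,y)=b(x+d,y)$. Both identities extend to all $y$ by continuity, which proves (i).

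For (ii), F1 gives $\kappa=\sum_{j\le J}a_j\delta_{s_0}^{(j)}$ near $s_0$, with $a_J\ne0$. If $J\ge1$, the coefficient of $\delta_{s_0}^{(J-1)}$ in \eqref{eq:prod} is $-Ja_J\,\partial_xb(x,y)$. Then $b(\cdot,y)$ is constant on $I$ for almost every $y$, and hence for every $y$. This is a contradiction.

In (iii) the hypothesis holds for every choice of $s_0\in\supp\kappa$. By (i) the support is a single point, and (ii) applies.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:end}}

By Assumption~\ref{as:end}, $\partial_v^mc(u,\cdot)=c_0(u)\delta_{v_0}+\mu_u$. The measure $\mu_u$ consists of a uniformly bounded density on $(v_0,v_1)$ and, if $v_1<\infty$, a uniformly bounded atom at $v_1$. We can therefore fix $\lambda_0>0$ such that
\begin{equation}
\int e^{-\lambda_0(v-v_0)}\,|\mu_u|(dv)\le\tfrac12c_0(u)\quad\text{for all }u. \label{eq:dom}
\end{equation}

\emph{Step 1: a uniqueness property.} Fix $y$ and a finite $q_0$. Suppose $\Psi$ satisfies $\int_{q_0+v_0}^\infty|\Psi(x)|e^{\lambda_0x}dx<\infty$ and
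\begin{equation}
\int\Psi(x)\,c\big(r(x,y),x-q\big)\,dx=0 \label{eq:volt}
\end{equation}
for almost all $q>q_0$. We claim that $\Psi=0$ almost everywhere on $(q_0+v_0,\infty)$.

Take $\eta\in C_c^\infty(q_0,\infty)$ with $|\eta(q)|\le e^{\lambda_0q}$. Multiply \eqref{eq:volt} by $\eta^{(m)}(q)$ and integrate over $q$. With $u=r(x,y)$, this gives
\[
\int\Psi(x)c_0(u)\eta(x-v_0)\,dx=-\int\Psi(x)\int\eta(x-v)\,\mu_u(dv)\,dx.
\]
Only $x>q_0+v_0$ contributes to either side. Let $N=\int_{q_0+v_0}^\infty|\Psi(x)|c_0(u)e^{\lambda_0(x-v_0)}dx$, which is finite. The supremum over $\eta$ of the modulus of the left side is $N$. By \eqref{eq:dom}, the modulus of the right side is at most $N/2$. Hence $N=0$.

\emph{Step 2: comparison with a rival.} Let $\lambda=\lambda_0+1$. The variables $\tilde V+\tilde\eps$ and $V+\eps$ have the same distribution. By independence, $\E e^{-\tau\tilde V}$ and $\E e^{-\tau\tilde\eps}$ are finite for all $\tau>0$, and $\varphi_V\varphi_\eps=\varphi_{\tilde V}\varphi_{\tilde\eps}$ on the upper half-plane. By Assumption~\ref{as:main}(iv) and the Cauchy--Schwarz inequality, $e^{-\lambda x}(1+|b|)p_{yq}$ and $e^{-\lambda x}(1+|\tilde b|)\tilde p_{yq}$ are integrable for almost every $(y,q)$.

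Integrating over $u$ gives $f_V^{(m)}=\bar c\,\delta_{v_0}+\bar\mu$, where $\bar c>0$ and
\begin{equation}
\int e^{-\lambda(v-v_0)}|\bar\mu|(dv)\le\bar c/2. \label{eq:dom2}
\end{equation}
Hence $|\zeta^m\varphi_V(\zeta)|\ge\bar c\,e^{-\lambda v_0}/2$ on the line $\im\zeta=\lambda$. It follows that
\[
k(t)=\varphi_{\tilde V}(t+i\lambda)/\varphi_V(t+i\lambda)
\]
is continuous and of polynomial growth.

Transform \eqref{eq:two} on this line, substitute $\varphi_\eps=k\varphi_{\tilde\eps}$, and cancel $\varphi_{\tilde\eps}$, whose zeros are isolated. This shows that $f=e^{-\lambda x}p_{yq}$ and $f_1=e^{-\lambda x}\tilde p_{yq}$ satisfy the hypotheses of Lemma~\ref{le:orth}. So, for almost every $y$ and all $\chi$, the function
\[
\Psi(x)=\psi_{\chi y}(x)\,e^{-\lambda x}\,r_y(x,y)
\]
satisfies \eqref{eq:volt} for almost all $q\in\cQ$.

\emph{Step 3: part (a).} The function $|\Psi|e^{\lambda_0x}$ is bounded by a multiple of $(r_y+|r_x|)e^{-x}$. For almost every $y$ this is integrable on right half-lines, by the hypothesis on $r_x$ and because $\int r_y\,dy\le1$. Step 1, for every $q_0$, gives $\psi_{\chi y}\equiv0$. Since $k(0)\neq0$, Lemma~\ref{le:rigid}(iii) shows that $\kappa$ is a nonzero multiple of some $\delta_{s_0}$. Thus $f_{\tilde V}$ is proportional to $f_V(\cdot-s_0)$.

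\emph{Step 4: part (b).} The supports of $V$ and $\tilde V$ have diameter at most $\ell$. Let $\tilde v_0$ be the lower endpoint of $\tilde V$, and let $s_0=\tilde v_0-v_0$.

By \eqref{eq:dom2} and a Neumann series, the measure $e^{-\lambda v}f_V^{(m)}$ has a convolution inverse, which is a finite measure on $[-v_0,\infty)$. The distribution $\kappa$ is the convolution of this inverse with $e^{-\lambda v}f_{\tilde V}^{(m)}$. Hence $\supp\kappa\subset[s_0,\infty)$. The identity
\begin{equation}
e^{-\lambda v}f_{\tilde V}=\kappa*\big(e^{-\lambda v}f_V\big) \label{eq:kv}
\end{equation}
then shows that $s_0\in\supp\kappa$.

Let $I=\cQ+v_0$ and $\chi\in C_c^\infty(I+s_0)$. By the support property, $\psi_{\chi y}$ vanishes to the right of some point of $I$. So \eqref{eq:volt} also holds, trivially, for $q\ge\sup\cQ$. Step 1 applies with any $q_0\in\cQ$ and gives $\psi_{\chi y}=0$ on $I$.

By Lemma~\ref{le:rigid}(i) and (ii), $\kappa$ is a multiple of $\delta_{s_0}$ on $(-\infty,s_0+\ell)$. By \eqref{eq:kv}, $f_{\tilde V}$ is proportional to $f_V(\cdot-s_0)$ below $\tilde v_0+\ell$. Both densities vanish above that point.

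\emph{Step 5.} In both parts $\tilde V$ is distributed as $V+s_0$, and the zero means give $s_0=0$. Hence $k=1$ and $\varphi_\eps=\varphi_{\tilde\eps}$ on $\im\zeta=\lambda$, so $F_\eps=F_{\tilde\eps}$.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:comp}}

(a) The function $k=\varphi_{\tilde V}/\varphi_V$ is continuous and of polynomial growth, and $\varphi_\eps=k\varphi_{\tilde\eps}$. Hence $\varphi_{\tilde\eps}\ne0$ on a dense set, and by continuity it can be cancelled from the transform of \eqref{eq:two}. Lemma~\ref{le:orth} with $f=p_{yq}$ and $f_1=\tilde p_{yq}$, together with completeness, gives $\psi_{\chi y}\equiv0$ for almost every $y$ and all $\chi$. By Lemma~\ref{le:rigid}(iii) and $k(0)=1$, we get $k(t)=e^{its_0}$. So $\eps$ is distributed as $\tilde\eps+s_0$, and the zero means give $s_0=0$.

(b) A function $\tilde\gamma|t|^{\tilde\beta}-\gamma|t|^\beta$ is bounded above or bounded below. So one of $\varphi_\eps/\varphi_{\tilde\eps}$ and $\varphi_{\tilde\eps}/\varphi_\eps$ has polynomial growth. In the first case, take it as $k$ and argue as in (a). In the second case, exchange the two structures and use completeness of the rival. Lemma~\ref{le:rigid}(i) shows that $\tilde b$ is a translate of $b$. It is therefore aperiodic, and the argument ends as before.\hfill$\square$

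\subsection{Proof of Theorem~\ref{th:gauss}}

By F2, every rival has $\tilde\eps\sim N(0,\tilde\sigma^2)$ with $\tilde\sigma\ge0$. Let $\phi_s$ be the $N(0,s^2)$ density. Put $n=\Phi^{-1}(r)$, $a=x-\gamma n$, and $\omega^2=\operatorname{Var}(V)-\gamma^2>0$. Then
\begin{equation}
p_{yq}=n_y\,\phi_1(n)\,\phi_\omega(a-q),\qquad
p_{yq}/p_{yq_1}\propto e^{(q-q_1)a/\omega^2}\quad\text{as a function of }x. \label{eq:gp}
\end{equation}

\emph{Case 1: $s^2=\sigma^2-\tilde\sigma^2>0$.} The set of $y$ with nonconstant $b(\cdot,y)$ is open and nonempty. Fix one such $y$ at which \eqref{eq:two} holds, with integrable functions, for almost all $q$. Fix one such value $q_1$, and omit $y$ from the notation. By \eqref{eq:two}, $\tilde p_q=\phi_s*p_q$ and $\tilde b\tilde p_q=\phi_s*(bp_q)$. By continuity,
\begin{equation}
\int\big(b(x)-\tilde b(x')\big)\phi_s(x'-x)p_q(x)\,dx=0\quad\text{for all }x'\text{ and almost all }q\in\cQ. \label{eq:heat}
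\end{equation}
By \eqref{eq:gp} and uniqueness of Laplace transforms, the image under $a$ of the measure $(b(x)-\tilde b(x'))\phi_s(x'-x)p_{q_1}(x)\,dx$ is zero.

For $L>M$ let $A_L=a^{-1}(a([L,L+1]))$. Strict monotonicity on $[M,\infty)$ gives $A_L=[L,L+1]\cup B_L$ with $B_L\subset(-\infty,M]$. With $w(x)=e^{-x^2/2s^2}p_{q_1}(x)>0$ and $x'=s^2t$, we obtain
\begin{equation}
\tilde b(s^2t)=\frac{\int_{A_L}b(x)e^{tx}w(x)\,dx}{\int_{A_L}e^{tx}w(x)\,dx}\quad\text{for all }t\in\R. \label{eq:ratio}
\end{equation}
As $t\to\infty$, the right side tends to $b(L+1)$. The left side is free of $L$, so $b$ equals a constant $\beta$ on $(M+1,\infty)$. For every $L>M+1$, \eqref{eq:ratio} now gives $\tilde b(s^2t)-\beta=O(e^{-(L-M)t})$. This difference therefore decays faster than every exponential.

Fix $L>M+1$. By \eqref{eq:ratio} again, $\int_{B_L}(b-\beta)e^{t(x-M)}w\,dx$ decays faster than every exponential. It is bounded and continuous on $\operatorname{Re}t\ge0$ and holomorphic inside, so it vanishes by F4. Thus $b=\beta$ almost everywhere on $A_L$, and \eqref{eq:ratio} gives $\tilde b\equiv\beta$. Then \eqref{eq:heat} reads $\phi_s*((b-\beta)p_q)=0$, so $b\equiv\beta$. This contradicts the choice of $y$.

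\emph{Case 2: $s^2=\tilde\sigma^2-\sigma^2>0$.} Now $p_{yq}=\phi_s*\tilde p_{yq}$. So, for almost every $(y,q)$, $p_{yq}$ extends to an entire function of order at most two. Fix $y$ for which this holds for almost all $q$.

By \eqref{eq:gp}, for almost every $\tau$ in an interval, $e^{\tau a}$ extends to a quotient of two such functions. The logarithmic derivative of this quotient extends $\tau a'$. Hence $a'$ has a meromorphic extension with only simple poles, and $\tau$ times each residue is an integer. This holds for uncountably many $\tau$, so there are no poles. Thus $a$ is entire, and by F3 it is a polynomial of degree at most two. So is $n=(x-a)/\gamma$.

By continuity, $n(\cdot,y)$ is such a polynomial for every $y$. Its coefficients are $C^1$ in $y$, so $n_y(\cdot,y)$ is a positive polynomial. If $n(\cdot,y)$ had degree two, $p_{yq}$ in \eqref{eq:gp} would have order four. Hence $n=\alpha(y)+\beta(y)x$ for almost every $y$, and so for every $y$. Since $n_y>0$ for all $x$, we have $\beta'=0$. Then $b=-\beta/\alpha'(y)$ is free of $x$, a contradiction.

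We conclude that $\tilde\sigma=\sigma$.\hfill$\square$

\subsection{Proof of Proposition~\ref{pr:pe}}

In each theorem $\varphi_\eps\ne0$ on a dense subset of $\R$. In Theorem~\ref{th:end} this follows from the reflection principle, since $\varphi_\eps$ is holomorphic in the upper half-plane and continuous up to $\R$. For bounded $\eta$,
\[
\E[\eta(Y,Z)e^{itX}]=\varphi_\eps(t)\,\E[\eta(Y,Z)e^{itX^*}],
\]
which gives (i).

Given $Q=q$, the density of $X^*$ on the event $\{Y\le y\}$ is $C(r(x,y),x-q)$. Its integral over $q\in\R$ is $r(x,y)$, which gives (ii).

For (iii), \eqref{eq:two} now gives $p_{yq}=\tilde p_{yq}$ and $(b-\tilde b)p_{yq}=0$ almost everywhere. Since $p_{yq}>0$ on $q+\mathcal V$, continuity gives $b=\tilde b$ on $(\cQ+\mathcal V)\times\cY$. Without censoring, $\tilde r(x,g(x,u))$ then has zero derivative in $x\in\cQ+\mathcal V$, so it equals an increasing function $H(u)$. By (i), given $Q\in\cQ$, both $U=r(X^*,Y)$ and $H(U)=\tilde r(X^*,Y)$ are uniform. So $H$ is the identity.\hfill$\square$

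\subsection{Proof of Theorem~\ref{th:first}}

The conditional distribution of $(Y,X)$ given $Z=z$ is weakly continuous in $z$, so a rival matches it at every $z\in\mathcal Z$. Endpoints of supports add under convolution. Hence $\tilde\eps$ is bounded, and $\tilde X^*$ given $Z=z$ has endpoints $h(z,0)+s_0$ and $h(z,1)+s_1$, where
\[
s_0=\min\supp\eps-\min\supp\tilde\eps,\qquad s_1=\max\supp\eps-\max\supp\tilde\eps.
\]
Note that $s_1-s_0\le\ell$. The function $k=\varphi_\eps/\varphi_{\tilde\eps}$ is meromorphic on $\mathbb C$, and for all Borel $B$,
\begin{equation}
\E\big[1\{\tilde Y\in B\}e^{i\zeta\tilde X^*}\mid Z=z\big]=k(\zeta)\,\E\big[1\{Y\in B\}e^{i\zeta X^*}\mid Z=z\big]. \label{eq:kk}
\end{equation}

\emph{Step 1: the outcome at an endpoint.} Fix $z$ and $y$, and write $x_0=h(z,0)$ and $x_1=h(z,1)$. Let $f$ be the density of $X^*$ and $\tilde f$ the distribution of $\tilde X^*$, both given $Z=z$. By (i), $f'=f(x_0)\delta_{x_0}+\mu$, where $f(x_0)>0$ and $\mu$ is a finite measure on $(x_0,x_1]$. For large $\lambda$,
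\begin{equation}
\int e^{-\lambda(x-x_0)}|\mu|(dx)\le f(x_0)/2. \label{eq:dom3}
\end{equation}
So $f'$ has a convolution inverse on $[-x_0,\infty)$ among the measures that integrate $e^{-\lambda x}$.

Let $P_0=C(r(x_0,y),0)$, and define the measure
\[
D(dx)=\Pb(Y\le y,\ X^*\in dx\mid Z=z)-P_0\,f(x)\,dx.
\]
Define $\tilde D$ in the same way for the rival, with the same constant $P_0$. The density of $D$ is Lipschitz on $[x_0,x_1]$ and vanishes at $x_0$. Its derivative is therefore a finite measure on $(x_0,x_1]$. Convolving this derivative with the inverse of $f'$ gives a measure $\nu$ on $(0,\infty)$ that integrates $e^{-\lambda x}$ and satisfies $D=f*\nu$.

By \eqref{eq:kk}, $\tilde D=\tilde f*\nu$. Thus
\[
\big|\tilde D((-\infty,x])\big|\le\tilde f((-\infty,x])\;|\nu|\big((0,x-x_0-s_0]\big).
\]
Take $x=\tilde h(z,v)$ and let $v\downarrow0$. The last factor tends to zero, so
\begin{equation}
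\Pb\big(\tilde U\le\tilde r(\tilde h(z,\tilde V),y)\ \big|\ \tilde V\le v\big)\longrightarrow C\big(r(h(z,0),y),0\big). \label{eq:edge}
\end{equation}

\emph{Step 2: $s_1\le s_0$.} Let $x=h(z,0)$ and $x'=h(z',0)$ lie in $I$, and suppose $\tilde r(x+s_0,y)<\tilde r(x'+s_0,y')$. On $\{\tilde V\le v\}$ with $v$ small, the event in \eqref{eq:edge} for $(z,y)$ is contained in the event for $(z',y')$. Since $C(\cdot,0)$ is strictly increasing, $r(x,y)\le r(x',y')$.

If the two values of $\tilde r$ are equal, raising $y'$ slightly and passing to the limit gives the same inequality. By symmetry it is an equality. So $r$ is constant on the level curves of $\tilde r(\cdot+s_0,\cdot)$, which means that
\[
b(x,y)=\tilde b(x+s_0,y)\quad\text{on }I\times\cY.
\]
The same argument at the upper endpoint gives $b(x,y)=\tilde b(x+s_1,y)$ on $I\times\cY$. If $d=s_1-s_0$ were positive, then $b(x+d,y)=\tilde b(x+s_1,y)=b(x,y)$ whenever $x,x+d\in I$. This contradicts (ii).

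\emph{Step 3: $k$ is an exponential.} By \eqref{eq:kk} and (iii), $k$ has no poles. By F3 it is entire of order at most one. For $\im\zeta\ge\lambda$, \eqref{eq:dom3} gives $|\zeta\hat f(\zeta)|\ge f(x_0)|e^{i\zeta x_0}|/2$. Therefore $k_0(\zeta)=e^{-i\zeta s_0}k(\zeta)$ satisfies
\begin{equation}
|k_0(\zeta)|\le\frac{2|\zeta|}{f(x_0)}\ \E\big[e^{-\im\zeta\,(\tilde X^*-x_0-s_0)}\mid Z=z\big]\le\frac{2|\zeta|}{f(x_0)}. \label{eq:k0}
\end{equation}
For $\im\zeta\le-\lambda$, after increasing $\lambda$ if necessary, the upper endpoint gives $|k(\zeta)|=O(|\zeta e^{i\zeta s_1}|)$. Since $s_1\le s_0$, we have $k_0=O(|\zeta|)$ there too.

Applying F4 to $k_0(\zeta)/(\zeta+2i\lambda)$ extends the bound $O(1+|\zeta|)$ to the strip $|\im\zeta|\le\lambda$. By Liouville's theorem, $k_0$ is a polynomial of degree at most one. Given $Z=z$, $\tilde X^*$ has no atom, so the expectation in \eqref{eq:k0} tends to zero as $\im\zeta\to\infty$. Hence $k_0$ is constant, and equal to $k_0(0)=1$.

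So $\eps$ is distributed as $\tilde\eps+s_0$, and the zero means give $s_0=0$. Equation \eqref{eq:kk} with $k=1$ identifies the distribution of $(Y,X^*,Z)$, and Step 2 identifies $b$ on $I\times\cY$.\hfill$\square$

\end{document}
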